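\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Inviscid limit and boundary layer for the Navier--Stokes flow over riblets}
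\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a flat no-slip wall, an analytic flow of small viscosity $\nu$ is described for a short time by an Euler flow and a Prandtl layer. We treat a wall with streamwise grooves whose height and spacing are comparable to the thickness $\sqrt\nu$ of the layer. For every smooth periodic cross-section and every analytic planar outer flow, the three-dimensional Navier--Stokes solutions exist on a time interval independent of $\nu$ and converge to the Euler flow at the optimal rate $\nu^{1/4}$. The layer is governed by the boundary-region equations, a three-dimensional system with an unknown pressure. We solve this system for large data and justify it in $L^\infty$. The wall need not be analytic, and the perturbations allowed in the layer are analytic in the streamwise variable only.
\end{abstract}

\maketitle

\section{Introduction}

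A viscous incompressible fluid that adheres to a solid wall obeys
\begin{equation}\label{NS}\tag{NS$_\nu$}
\left\{\begin{aligned}
&\pa_tu^\nu-\nu\Delta u^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=0,\qquad \dv u^\nu=0,\\
&u^\nu=0\ \text{ on the wall},\qquad u^\nu|_{t=0}=u_0^\nu .
\end{aligned}\right.
\end{equation}
As $\nu\to0$ one expects an Euler flow, corrected near the wall by a layer of thickness $\sqrt\nu$. Convergence in the energy norm is equivalent to the vanishing of the dissipation \cite{Kato}. It is hard to establish, because Prandtl's expansion is unstable in Sobolev spaces \cite{Gr,GN}.

Sammartino and Caflisch \cite{SC} justified the expansion for analytic data in a half-space; see \cite{WWZ,NN} for other approaches. It suffices that the vorticity vanish near the wall \cite{Mae,FTZ}, or that the data be analytic there \cite{KVW,W,KNVW}. Bounded analytic planar domains are treated in \cite{BNNT}, and Gevrey perturbations of concave shear layers in \cite{GMM}. In all these works the wall is fixed, and the data are analytic or Gevrey, or irrotational, near the wall in every direction tangent to it.

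Real walls are rough. At fixed viscosity, fine roughness is a homogenization problem and leads to wall laws \cite{JM}; see \cite{LMP} for streamwise grooves, which are called riblets. The joint limit of small roughness and small viscosity was studied by G\'erard-Varet, Lacave, Nguyen and Rousset \cite{GLNR}, which is the closest work to ours. They consider planar flows, roughness of small slope and the Navier slip condition. Under the no-slip condition the viscous layer has amplitude one, and grooves as large as the layer change it at leading order. This regime has been computed by engineers \cite{MM}. To our knowledge the inviscid limit had not been proved for it, and we prove it here.

Let $\TT=\RR/2\pi\mathbb Z$ and $\TT_L=\RR/L\mathbb Z$. Fix a connected open set $\Omega$ with $C^\infty$ boundary and a number $H\ge1$ such that
\[
[H,\infty)\times\TT_L\subset\Omega\subset(0,\infty)\times\TT_L .
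\]
We put $\eps=\sqrt\nu$ and pose \eqref{NS} in
\[
\Omega_\eps=\{(x,y,z):\ x\in\TT,\ (Y,Z)=(y/\eps,z/\eps)\in\Omega\},
\]
so that $z$ has period $\eps L$. The main example is $\Omega=\{Y>\eta(Z)\}$, with $\eta$ any smooth positive periodic function. Overhangs and wires parallel to the flow are also allowed. In general the wall has slope of order one and curvature of order $\nu^{-1/2}$.

The outer flow is a solution $u^E=(U,V,0)(t,x,y)$, with pressure $P$, of the Euler equations on $[0,T_0]\times\TT\times\RR_+$, with $V|_{y=0}=0$. Write $\nabla'=(\pa_Y,\pa_Z)$, $\Delta'=\pa_Y^2+\pa_Z^2$ and $v'=(v_2,v_3)$. In the variables of the layer, $\nabla=(\pa_x,\nabla')$. We shall see that the layer is described by the \emph{boundary-region equations} in $\TT\times\Omega$:
\begin{equation}\label{BR}\tag{BR}
\left\{\begin{aligned}
&\pa_tv_1-\Delta'v_1+v\cdot\nabla v_1+\pa_xP(t,x,0)=0,\\
&\pa_tv'-\Delta'v'+v\cdot\nabla v'+\nabla'q=0,\\
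&\pa_xv_1+\dv'v'=0,\qquad v|_{\pa\Omega}=0,\\
&(v_1,\ \pa_Zv_2,\ v_3)\to(U(t,x,0),0,0)\quad\text{as }Y\to\infty .
\end{aligned}\right.
\end{equation}
These equations and their variants are a standard model for streaks and G\"ortler vortices \cite{Hall,LWG}. They also arise formally in the small-gap Couette--Taylor problem \cite{BGIY}. They share with Prandtl's equation the loss of one $x$-derivative. But the pressure $q$ is unknown, and the cross-flow $v'$ cannot be recovered from $v_1$ by an integration. The closest rigorous result we know is that of Chemin, Gallagher and Paicu \cite{CGP}. It gives global solutions, for small analytic data, of a Navier--Stokes system with the same scaling, without wall and without outer flow.

\begin{defn}\label{data}
A pair $(u^E,v^{\rm in})$ is \emph{admissible} if the following conditions hold.

(i) The Euler flow is analytic: for some $A,R>0$ and all $i,j\ge0$,
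\[
\sup_{t\le T_0}\norm{\pa_x^i\pa_y^j(u^E,\pa_tu^E)(t)}_{L^2(\TT\times\RR_+)}\le A\,R^{i+j}\,i!\,j!\,.
\]

(ii) The real field $v^{\rm in}(x,Y,Z)$ is divergence free, and vanishes on $\pa\Omega$ and for $Y\ge H$. Its Fourier coefficients in $x$ satisfy $\sum_ke^{\delta|k|}\norm{v^{\rm in}_k}_{H^3(\Omega)}<\infty$ for some $\delta>0$.
\end{defn}

Condition (i) is the regularity that the Euler equations propagate for a short time from analytic data (see \cite{SC,KV11} for the half-space). We take $u^E$ as given. The choice $v^{\rm in}=0$ is allowed, and $H$ may be arbitrarily large.

Fix $\chi\in C^\infty(\RR)$ with $\chi=0$ for $Y\le H$ and $\chi=1$ for $Y\ge H+1$. For $0\le\eps\le1$ put
\begin{equation}\label{ref}
\Psi=\int_0^YU(t,x,\eps Y')\,dY',\qquad
a^\eps=\big(\pa_Y(\chi\Psi),-\pa_x(\chi\Psi),0\big)+v^{\rm in}.
\end{equation}
The initial velocity is
\begin{equation}\label{init}
u_0^\nu(x,y,z)=(a_1^\eps,\eps a^\eps_2,\eps a^\eps_3)(0,x,y/\eps,z/\eps).
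\end{equation}
It is divergence free, vanishes on the wall, and equals $u^E|_{t=0}$ for $y\ge(H+1)\sqrt\nu$.

The solvability of the layer equations is our first result.

\begin{thm}\label{thmBR}
For every admissible pair there is $T\in(0,T_0]$ such that \eqref{BR} has a solution on $[0,T]$ with $v|_{t=0}=a^0|_{t=0}$,
\[
v\in C\big([0,T];C^1_{\rm loc}(\TT\times\overline\Omega)\big),\qquad
\pa_tv,\ \nabla'^2v,\ \nabla'q\in L^\infty\big(0,T;L^2_{\rm loc}(\TT\times\overline\Omega)\big).
\]
The velocity is analytic in $x$ for $t<T$. It is the only one for which $w=v-a^0$ obeys the bound in Theorem \ref{unif} below.
\end{thm}

The second result is the inviscid limit. Integrals are taken per unit length in $z$.

\begin{thm}\label{main}
Let $(u^E,v^{\rm in})$ be admissible, and let $T,v$ be as in Theorem \ref{thmBR}. For every $\nu\in(0,1]$, problem \eqref{NS}, \eqref{init} has a strong solution $u^\nu$ on $[0,T]$, unique among Leray--Hopf solutions. With $C$ independent of $\nu$,
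\begin{equation}\label{rate}
\sup_{t\le T}\frac1{\eps L}\int_{\Omega_\eps}|u^\nu-u^E|^2
+\frac{\nu}{\eps L}\int_0^T\!\!\int_{\Omega_\eps}|\nabla u^\nu|^2\le C\sqrt\nu .
\end{equation}
At any time $t$ with $U(t,\cdot,0)\not\equiv0$, the first normalized integral is also at least $c(t)\sqrt\nu$ for small $\nu$, with $c(t)>0$. Moreover, as $\nu\to0$,
\begin{equation}\label{expansion}
\sup_{[0,T]\times\Omega_\eps}\Big|u^\nu-u^E-\big(v_1(t,x,y/\eps,z/\eps)-U(t,x,0)\big)\mathbf e_1\Big|\longrightarrow0,
\end{equation}
and
\begin{equation}\label{inner}
(u^\nu_1,\eps^{-1}u^\nu_2,\eps^{-1}u^\nu_3)(t,x,\eps Y,\eps Z)\longrightarrow v
\quad\text{in }C\big([0,T];C^1_{\rm loc}(\TT\times\overline\Omega)\big).
\end{equation}
\end{thm}

\begin{rem}
(i) No smallness, monotonicity or concavity is assumed. By \eqref{inner}, the skin friction divided by $\sqrt\nu$ converges uniformly to the one computed from \eqref{BR}.

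(ii) Even for a flat wall, Theorem \ref{main} is not covered by the works quoted above. It allows streaks of amplitude one and width $\sqrt\nu$ that have only $H^3$ regularity in the two transverse variables.

(iii) The outer flow is planar, and the grooves are smooth, periodic and aligned with it. We claim nothing about an outer flow that crosses the grooves, or about grooves much larger than $\sqrt\nu$.
\end{rem}

The proof estimates the Navier--Stokes solution directly, without first solving \eqref{BR}. As in \cite{SC,CGP,KV13,LNX}, the loss of a derivative is paid for by a decreasing radius of tangential analyticity. There are two further difficulties.

First, the physical cross-flow has size $\sqrt\nu$ but acts at order one, so the energy does not control it well enough. No formula for the Stokes semigroup is available either. We prove a maximal regularity estimate with two levels, uniform in $\nu$. The upper level controls the physical velocity. The lower level controls the rescaled cross-flow, apart from its mean normal component, with one derivative less.

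Second, the mean normal velocity grows linearly in $Y$. We absorb it by analyticity along a conormal vector field (compare \cite{MR,WWZ}) that vanishes identically near the grooves. We differentiate along this field by pulling the equations back under its flow, in the manner of Angenent's parameter trick \cite{An}.

Section \ref{s2} derives \eqref{BR} and the equation for the remainder. Section \ref{s3} introduces the norms, states two uniform estimates, and deduces both theorems from them. The estimates are proved in Sections \ref{s4} and \ref{s5}.

\section{Formal asymptotic expansion}\label{s2}

Set $\sE v=(v_1,\eps v_2,\eps v_3)$ and $u^\nu(t,x,y,z)=(\sE v)(t,x,y/\eps,z/\eps)$. Then \eqref{NS} is equivalent to
\begin{equation}\label{scaled}
\pa_tv-\Delta_\eps v+v\cdot\nabla v+\nabla_\eps p=0,\qquad\dv v=0,\qquad v|_{\pa\Omega}=0
\end{equation}
in the fixed domain $\TT\times\Omega$, where
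\[
\Delta_\eps=\eps^2\pa_x^2+\Delta',\qquad\nabla_\eps=(\pa_x,\eps^{-2}\nabla').
\]
Insert $p=p_0+\eps^2q$. At order $\eps^{-2}$ we find $\nabla'p_0=0$, and matching with the outer flow gives $p_0=P(t,x,0)$. At order one we find the equations \eqref{BR}.

For the rigorous argument we subtract $a=a^\eps$. The rescaled Euler flow is
\[
v^E=(\pa_Y\Psi,-\pa_x\Psi,0),\qquad\text{so that}\quad\sE v^E=u^E(t,x,\eps Y)\quad(\eps>0).
\]
The difference $d=a-v^E$ is supported in $\{Y\le H+1\}$. Write $v=a+w$ and subtract $P$ from the pressure. Then \eqref{scaled}, \eqref{init} become
\begin{equation}\label{rem}
\left\{\begin{aligned}
&\pa_tw-\Delta_\eps w+\nabla_\eps p=f^\eps-a\cdot\nabla w-w\cdot\nabla a-w\cdot\nabla w,\\
&\dv w=0,\qquad w|_{\pa\Omega}=0,\qquad w|_{t=0}=0,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{res}
f^\eps=\Delta_\eps a-\pa_td-d\cdot\nabla v^E-a\cdot\nabla d .
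\end{equation}

When $\eps=0$ we agree that $\nabla_\eps p$ stands for a field of the form $(0,\nabla'q)$. In that case
\[
\pa_tv^E+v^E\cdot\nabla v^E=\big(-\pa_xP(t,x,0),\ \vartheta(t,x,Y),\ 0\big)
\]
for some function $\vartheta$, and $(\vartheta,0)$ is a gradient in $(Y,Z)$. Hence \eqref{rem} with $\eps=0$ is the system \eqref{BR}, apart from the conditions at infinity.

\section{Well-posedness of the boundary layer system}\label{s3}

The notation $\lesssim$ hides constants independent of $\eps\in[0,1]$, of the indices $k,n$, and of the parameters $\lambda,\mu$ introduced below.

\subsection{Function spaces}

For $Y\ge H$ let $\bar g$ be the average of $g$ in $Z$, and put
\[
\Pi g=\chi\bar g,\qquad g^\sharp=g-\Pi g,\qquad
Ig(Y)=\frac1{LY}\int_{\Omega\cap\{Y'<Y\}}g\,dY'dZ .
\]
If $G$ does not depend on $Z$, then $(gG)^\sharp=g^\sharp G$. By Hardy's inequality and the identity $(Ig)'=(\bar g-Ig)/Y$, the operator $I$ maps $H^j(\Omega)$ to $H^j(H,\infty)$ for every $j\ge0$. If $w$ is divergence free and vanishes on $\pa\Omega$, then
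\begin{equation}\label{flux}
\bar w_2=-Y\,I\pa_xw_1,\qquad \pa_Y\Pi w_2=-\chi'Y\,I\pa_xw_1-\pa_x\Pi w_1 .
\end{equation}

With $\xi=Y-H-1$, define
\[
\varphi(Y)=\frac{\xi^4}{(1+\xi)^3(1+\eps\xi)}\ \ (\xi\ge0),\qquad\varphi(Y)=0\ \ (\xi\le0),\qquad m=1+\varphi,\qquad\cD=\varphi\pa_Y .
\]
The weight $m$ is nondecreasing and comparable to $\min(1+Y,1/\eps)$. Its derivatives of orders $1$ to $4$ are bounded uniformly in $\eps$. For $n\ge1$, the function $\cD^ng$ is computed in the sense of distributions on $\{Y>H+1\}$ and is zero elsewhere. Besides the physical velocity $\sE w$, we shall estimate
\[
\sC w=(m\,w_1^\sharp,\ w_2^\sharp,\ w_3).
\]

For $\kappa\in\RR$ let $H^j_\kappa$ be $H^j(\Omega)$ with the norm $\sum_{i\le j}\jb\kappa^{j-i}\norm g_{H^i}$, where $\jb\kappa^2=1+\kappa^2$. Put
\[
X^j_\kappa=(H^j_\kappa,H^{j+1}_\kappa)_{\theta,\infty},\qquad\theta=\tfrac14,\quad j=0,1,2 .
\]
These are the Besov spaces $B^{j+\theta}_{2,\infty}(\Omega)$ with a parameter. Extension to $\RR\times\TT_L$ and the Fourier transform give, uniformly in $\kappa$ and $\tau>0$,
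\begin{equation}\label{besov}
\begin{gathered}
H^{j+1}_\kappa\subset X^j_\kappa\subset H^{j+1/8},\qquad
\norm{\nabla'g}_{X^j_\kappa}+\jb\kappa\norm g_{X^j_\kappa}\lesssim\norm g_{X^{j+1}_\kappa},\\
\norm g_{X^1_\kappa}\lesssim\tau\norm g_{X^0_\kappa}+\tau^{-1}\norm g_{X^2_\kappa}.
\end{gathered}
\end{equation}
Multiplication by functions in $W^{3,\infty}$, and the operators $\Pi$ and $\chi I$, are bounded on $X^j_\kappa$ by interpolation.

Let $\cM$ be the space of functions that multiply both $L^2(\Omega)$ and $H^1(\Omega)$, with the sum of the two operator norms. It contains $W^{1,\infty}$. Since $\Omega$ is two-dimensional, it also contains $H^{9/8}$, and hence $X^1_\kappa$.

Fix $0<\rho\le1$ and $\lambda\ge1$, and put
\[
T=\min(T_0,\rho/\lambda),\qquad\omega=1+|k|+n .
\]
Let $G=\sum_{n\ge0}s^nG_n(t,x,Y,Z)$ be a formal power series, and let $G_{k,n}$ be the $k$-th Fourier coefficient of $G_n$ in $x$. Define
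\begin{align*}
|G|_{E,\sigma}&=\sum_{k\in\mathbb Z,\,n\ge0}\omega^\sigma e^{\rho|k|}\rho^n\sup_{t\le T}e^{-\lambda\omega t}\norm{G_{k,n}(t)}_E,\\
[G]_\sigma&=|\pa_tG|_{X^0,\sigma}+\lambda|G|_{X^0,\sigma+1}+|G|_{X^2,\sigma}.
\end{align*}
Here $E=X^j$ means $X^j_{\eps k}$ in the term of index $k$, and suprema are essential. A function $g$ is given the norms of its series
\[
g_s=\sum_{n\ge0}\frac{s^n}{n!}\,\cD^ng .
\]
The norm of a vector is the sum of the norms of its components. Solutions and sources are measured by
\[
\norm w_\eps=[\sE w]_3+[\sC w]_2,\qquad\norm f_*=|\sE f|_{X^0,3}+|\sC f|_{X^0,2}.
\]
Let $\mathcal X_\eps$ be the Banach space of divergence-free fields, locally $H^1$ in space, that vanish on $\pa\Omega$ and at $t=0$ and satisfy $\norm w_\eps<\infty$. For $\eps=0$ the norm does not involve $\Pi w_2$, but \eqref{flux} determines this component.

\subsection{Uniform existence}

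We fix $\rho$ so small that the next two propositions hold. It depends only on $\Omega$, $H$, $\chi$ and the admissible pair.

\begin{prop}\label{lin}
There is $C_0$, independent of $\eps$ and $\lambda$, with the following property. If $0<\eps\le1$ and $\norm f_*<\infty$, then
\begin{equation}\label{stokes}
\pa_tw-\Delta_\eps w+\nabla_\eps p=f
\end{equation}
has a unique solution $w\in\mathcal X_\eps$, and $\norm w_\eps\le C_0\norm f_*$. If $\eps=0$, the same bound holds for every solution $w\in\mathcal X_0$.
\end{prop}

\begin{prop}\label{nonlin}
There are $C_1,C_2$, independent of $\eps\in[0,1]$ and $\lambda$, such that $\norm{f^\eps}_*\le C_1$ and, for all $b,w\in\mathcal X_\eps$,
\begin{equation}\label{transport}
\norm{a\cdot\nabla w}_*+\norm{w\cdot\nabla a}_*\le C_2\lambda^{-1/2}\norm w_\eps,\qquad
\norm{b\cdot\nabla w}_*\le C_2\lambda^{-1/2}\norm b_\eps\norm w_\eps .
\end{equation}
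In addition,
\begin{equation}\label{extra}
|\Pi w_2/m|_{X^2,2}+|m\pa_Y\sE w|_{X^1,1}\lesssim\norm w_\eps .
\end{equation}
\end{prop}

We postpone their proofs and draw the consequences.

\begin{thm}\label{unif}
There are $\lambda$ and $K$ such that, for every $\eps\in[0,1]$, system \eqref{rem} has exactly one solution $w^\eps\in\mathcal X_\eps$ with $\norm{w^\eps}_\eps\le K$. Moreover $w^\eps\to w^0$ in $C([0,T];C^1_{\rm loc}(\TT\times\overline\Omega))$ as $\eps\to0$.
\end{thm}

\begin{proof}
Put $K=2C_0C_1$ and choose $\lambda$ with $C_0C_2\lambda^{-1/2}(1+2K)\le\frac12$. For $\eps>0$, consider the map that sends $w$ to the solution of \eqref{stokes} whose source is the right side of \eqref{rem}. By the two propositions it preserves the closed ball of radius $K$ and is a $\frac12$-contraction there. This gives $w^\eps$, which is real by uniqueness. For $\eps=0$ the same estimate, applied to the difference of two solutions in the ball, gives uniqueness.

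We obtain $w^0$ by compactness. Since $\lambda T\le\rho\le1$, we have $e^{\rho|k|}e^{-\lambda(1+|k|)t}\ge e^{-1}$. By \eqref{besov}, \eqref{extra} and \eqref{flux}, the family $w^\eps$ is bounded in $L^\infty_tC^{1,1/8}_{\rm loc}$, and $\pa_tw^\eps$, $\nabla^2w^\eps$ are bounded in $L^\infty_tL^2_{\rm loc}$. So every sequence $\eps\to0$ has a subsequence along which $w^\eps$ converges in $C([0,T];C^1_{\rm loc})$ to some $w$.

The norms of $X^j_\kappa$ increase with $|\kappa|$ and are weakly lower semicontinuous. Also $\varphi$ depends continuously on $\eps$ in $C^\infty_{\rm loc}(H+1,\infty)$. Fatou's lemma therefore gives $\norm w_0\le K$.

It remains to identify the pressure. By \eqref{rem}, $\pa_xp^\eps$ is bounded in $L^\infty_tL^2(\TT\times\Omega)$ and $\eps^{-2}\nabla'p^\eps$ is bounded in $L^\infty_tL^2_{\rm loc}$. A weak limit of $\pa_xp^\eps$ is thus independent of $(Y,Z)$ and square integrable on $\Omega$, so it is zero. A weak limit of $\eps^{-2}\nabla'p^\eps$ is a gradient $\nabla'q$. The other terms converge in distributions, and $w$ solves \eqref{rem} with $\eps=0$. By uniqueness the whole family converges.
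\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBR}]
Take $v=a^0+w^0$. The equations and the regularity have just been obtained, and $v$ is analytic in $x$ with radius at least $\rho-\lambda t$. For $Y\ge H+1$ we have $v_1-U(t,x,0)=w^0_1$, $\pa_Zv_2=\pa_Z(w_2^0)^\sharp$ and $v_3=w^0_3$. These functions belong to $H^{9/8}(\Omega)$ for each $(t,x)$, so they tend to zero as $Y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u^\nu$ correspond to $a^\eps+w^\eps$. It solves \eqref{NS}, \eqref{init}, with $u^\nu\in L^\infty_t(H^2\cap W^{1,\infty})$ and $\pa_tu^\nu\in L^\infty_tL^2$. By the weak--strong uniqueness theorem \cite[Ch.~V]{Sohr}, every Leray--Hopf solution with the same datum coincides with it. Statement \eqref{inner} follows from Theorem \ref{unif}.

In the rescaled variables, $u^\nu-u^E=\sE(d+w^\eps)$, which is bounded in $L^\infty_tH^1(\TT\times\Omega)$. Since $(\eps L)^{-1}dy\,dz=\eps L^{-1}dY\,dZ$ and $\nu|\nabla_{y,z}\,\cdot|^2=|\nabla'\cdot|^2$, we get \eqref{rate}.

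On the wall, the first component of $\sE(d+w^\eps)$ equals $-U(t,x,\eps Y)$. The trace inequality $\norm g^2_{L^2(\TT\times\pa\Omega)}\lesssim\norm g_{L^2}\norm g_{H^1}$ then gives the lower bound.

For \eqref{expansion}, note that $\sE d$ is supported in $\{Y\le H+1\}$ and converges uniformly. The field $h=\sE w^\eps$ converges locally uniformly to $(w_1^0,0,0)$. For $Y\ge H$ and $0\le\eps\le1$, estimate \eqref{extra} and the monotonicity of $m$ give
\[
\sup_Z|h(Y,Z)|^2\lesssim\norm h_{L^2((Y,\infty);H^1(\TT_L))}\norm{\pa_Yh}_{L^2((Y,\infty);H^1(\TT_L))}\lesssim\frac1{m(Y)}\lesssim\frac1Y+\eps ,
\]
uniformly in $(t,x)$. So the convergence of $h$ is uniform on $[0,T]\times\TT\times\Omega$, which is \eqref{expansion}.
\end{proof}

\section{Uniform estimates for the Stokes system}\label{s4}

This section proves Proposition \ref{lin}. We first treat one Fourier mode, and then the conormal derivatives. For $\mu\ge1$ and a given $\kappa$, write
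\[
F(g)=\sup_{t\le T}e^{-\mu t}\norm g_{X^0_\kappa},\qquad
N(g)=F(\pa_tg)+\mu F(g)+\sup_{t\le T}e^{-\mu t}\norm g_{X^2_\kappa}.
\]
Put $\nabla_\kappa=(i\kappa,\nabla')$ and $\cH=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$.

\subsection{One Fourier mode}

The first lemma is maximal regularity in an interpolation space, in the sense of Da Prato and Grisvard \cite{DG}. What matters here is its uniformity in $\kappa$.

\begin{lem}\label{L1}
For $g\in L^2(0,T;L^2(\Omega))$ the problem
\[
(\pa_t+\kappa^2-\Delta')h+\nabla_\kappa\pi=g,\qquad\nabla_\kappa\cdot h=0,\qquad h|_{\pa\Omega}=0,\qquad h|_{t=0}=0
\]
has a unique solution $h\in\cH$, depending boundedly on $g$. Moreover $N(h)\lesssim F(g)$, uniformly in $\kappa\in\RR$ and $\mu\ge1$.
\end{lem}

For $\kappa=0$ the first component solves the Dirichlet heat equation, so the lemma covers that equation too.

\begin{proof}
Let $\mathbb V=\{h\in H^1_0(\Omega;\mathbb C^3):\nabla_\kappa\cdot h=0\}$, let $\mathbb H$ be its closure in $L^2$, and let $\PP$ be the orthogonal projection onto $\mathbb H$.

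The complement $\mathbb H^\perp$ consists of the square integrable fields $\nabla_\kappa\pi$. This is elementary for $\kappa\ne0$. For $\kappa=0$, one inclusion is de Rham's theorem. For the other, note that $\bar h_2=0$ for $h\in\mathbb V$. When we integrate $\nabla'\pi\cdot h'$ by parts against a cutoff in $Y$, the error therefore involves only $(\pi-\bar\pi)h_2$. It tends to zero by Poincar\'e's inequality in $Z$.

Let $B\ge1$ be the self-adjoint operator in $\mathbb H$ defined by the form $\norm{\nabla'h}_{L^2}^2+\jb\kappa^2\norm h_{L^2}^2$ on $\mathbb V$. The problem reads $\pa_th+(B-1)h=\PP g$.

\emph{Step (a).} Uniformly in $\kappa$, the operators
\begin{equation}\label{ell}
\PP:H^j_\kappa\to H^j_\kappa,\qquad B^{-1}\PP:H^j_\kappa\to H^{j+2}_\kappa\qquad(j=0,1)
\end{equation}
are bounded. To see this, multiply by $e^{i\kappa x}$ and work in the uniformly smooth cylinder $\RR\times\Omega$. The norm of $e^{i\kappa x}h$ in $H^j((0,1)\times\Omega)$ is equivalent to $\norm h_{H^j_\kappa}$.

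We use two classical local estimates, on pairs $O\subset O'$ of concentric balls of fixed small radii intersected with the cylinder. A divergence-free solution of $-\Delta h+\nabla\pi=g$ that vanishes on the boundary satisfies
\[
\norm h_{H^{j+2}(O)}\lesssim\norm g_{H^j(O')}+\norm h_{H^1(O')};
\]
see \cite[\S IV.4--IV.5]{Ga}, the pressure being estimated by Ne\v cas' inequality. A solution of $\Delta\pi=\dv g$, $\pa_n\pi=g\cdot n$ satisfies
\[
\norm{\nabla\pi}_{H^1(O)}\lesssim\norm g_{H^1(O')}+\norm{\nabla\pi}_{L^2(O')} .
\]
Sum the squares over a locally finite cover of $(0,1)\times\Omega$. Then use the bounds $\norm{B^{-1}\PP g}_{H^1_\kappa}\lesssim\norm g_{L^2}$ and $\norm{(1-\PP)g}_{L^2}\le\norm g_{L^2}$. This proves \eqref{ell}.

The assertion about $\cH$ now follows from the spectral theorem. By interpolation, $\PP$ is bounded on $X^0_\kappa$, and $B^{-1}\PP$ maps $X^0_\kappa$ to $X^2_\kappa$.

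\emph{Step (b).} Let $E_j$ be the spectral projection of $B$ on $[4^j,4^{j+1})$, $j\ge0$. We claim that, uniformly in $\kappa$,
\begin{equation}\label{spec}
\norm h_{X^0_\kappa}\approx\sup_j2^{\theta j}\norm{E_jh}_{L^2}\qquad(h\in\mathbb H).
\end{equation}
The right side is the norm of $(\mathbb H,\mathbb V)_{\theta,\infty}$, and this space clearly embeds in $X^0_\kappa$. For the converse we follow \cite{FM}.

Since $\theta<\frac12$, we have $(L^2,H^1_0)_{\theta,\infty}=(L^2,H^1)_{\theta,\infty}$; see \cite[\S4.3]{Tr}. For either couple, replacing the $H^1$ norm by the $H^1_\kappa$ norm changes the $K$-functional $K(\tau,g)$ into a quantity comparable to $K(\tau,g)+\min(1,\tau\jb\kappa)\norm g_{L^2}$. The identity therefore holds with the parameter, uniformly.

Let $Q$ be the projection of $H^1_0$ onto $\mathbb V$ that is orthogonal for the form of $B$. For $h\in H^1_0$ and $g\in L^2$,
\[
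(Qh,g)=\big(h,(\jb\kappa^2-\Delta')B^{-1}\PP g\big).
\]
By \eqref{ell}, $Q$ extends to a uniformly bounded map from $L^2$ to $\mathbb H$, which is the identity on $\mathbb H$. Interpolating $Q$ proves \eqref{spec}.

\emph{Step (c).} Duhamel's formula gives
\[
e^{-\mu t}\norm{E_jh(t)}_{L^2}\le\frac1{\mu+4^j-1}\sup_{t'\le T}e^{-\mu t'}\norm{E_j\PP g(t')}_{L^2}.
\]
Since $\mu+4^j\le2(\mu+4^j-1)$, \eqref{spec} yields $\mu F(h)+F(Bh)\lesssim F(g)$. The equation bounds $\pa_th$, and Step (a) bounds $h$ in $X^2_\kappa$.
\end{proof}

To reach the cross-flow we need a lifting of its divergence.

\begin{lem}\label{L2}
Let $\mathcal Gu=\chi'Y\,Iu-u^\sharp$. There is a linear operator $\cB$, bounded from $H^j(\Omega)$ to $H^{j+1}(\Omega)^2$ for $0\le j\le3$, such that $\dv'\cB u=\mathcal Gu$ and $\cB u|_{\pa\Omega}=0$.
\end{lem}

\begin{proof}
For $Y\ge H+1$ the function $\mathcal Gu$ has zero average in $Z$. On the connected set $\Omega_1=\Omega\cap\{Y<H+1\}$, an integration by parts in $Y$ gives
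\[
\int_{\Omega_1}\chi'Y\,Iu=\int_{\Omega_1}u-\int_{\Omega_1}\chi\bar u,
\]
so that $\int_{\Omega_1}\mathcal Gu=0$. Poincar\'e's inequality, on $\Omega_1$ and on each circle $Y=\text{const}$, now shows that $\psi\mapsto\int_\Omega\psi\,\mathcal Gu$ is bounded by $C\norm u_{L^2}\norm{\nabla'\psi}_{L^2}$.

The Lax--Milgram lemma solves $\Delta'\Phi=\mathcal Gu$, $\pa_n\Phi=0$. Local elliptic regularity gives $\norm{\nabla'\Phi}_{H^{j+1}}\lesssim\norm u_{H^j}$.

The boundary is compact, and the trace of $\nabla'\Phi$ is tangential. A right inverse of the trace map, the same for all $j\le3$, therefore gives $\zeta$ with $\norm\zeta_{H^{j+2}}\lesssim\norm u_{H^j}$, such that $\zeta=0$ and $(-\pa_Z\zeta,\pa_Y\zeta)=\nabla'\Phi$ on $\pa\Omega$. Put $\cB u=\nabla'\Phi-(-\pa_Z\zeta,\pa_Y\zeta)$.
\end{proof}

\begin{lem}\label{L3}
Let $k\in\mathbb Z$ and $\kappa=\eps k$. Suppose that $e^{ikx}w(t,Y,Z)$ is divergence free, vanishes on $\pa\Omega$ and at $t=0$, and solves \eqref{stokes} with source $e^{ikx}f$. Suppose also that $\sE w,\sC w\in\cH$. Then
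\begin{equation}\label{two}
N(\sE w)\lesssim F(\sE f),\qquad N(\sC w)\lesssim F(\sC f)+\jb kF(\sE f).
\end{equation}
\end{lem}

\begin{proof}
For $\eps>0$, the field $h=\sE w$ solves the problem of Lemma \ref{L1} with $\pi=p/\eps$ and $g=\sE f$. For $\eps=0$, $w_1$ solves the heat equation. This gives the first bound.

If $|\kappa|\ge1$, we use that $\eps m$ is bounded in $W^{3,\infty}$. It gives
\[
N(\sC w)\lesssim\eps^{-1}N(\sE w)\le|k|N(\sE w),
\]
and we are done.

Assume now $|\kappa|<1$. The norms with parameters $\kappa$ and $0$ are then uniformly equivalent. Since $T\le1$, we may apply Lemma \ref{L1} with parameter $0$ to the operator $\pa_t+\kappa^2-\Delta'$, after multiplying the unknown by $e^{\kappa^2t}$. Denote by $S$ the right side of the second bound in \eqref{two}.

\emph{The cross-flow.} Let $W=(w_2^\sharp,w_3)$. A function of $Y$ times the unit vector in the $Y$ direction is a gradient. Hence
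\[
(\pa_t+\kappa^2-\Delta')W+\nabla'q=(f_2^\sharp,f_3)
\]
for some $q$. When $\eps>0$, the difference $q-\eps^{-2}p$ depends only on $(t,Y)$.

By \eqref{flux}, $\dv'W=ik\,\mathcal Gw_1$. So $W-ik\cB w_1$ is divergence free and vanishes on $\pa\Omega$ and at $t=0$. It solves the two-dimensional Stokes system with source
\[
(f_2^\sharp,f_3)-ik(\pa_t+\kappa^2-\Delta')\cB w_1 .
\]
By Lemma \ref{L2} and interpolation, $N(\cB w_1)\lesssim N(w_1)$. Lemma \ref{L1} and the equation give
\begin{equation}\label{Wq}
N(W)+F(\nabla'q)\lesssim F(\sC f)+|k|N(w_1)\lesssim S .
\end{equation}

\emph{The weighted component.} Since $mw_1^\sharp=w_1^\sharp+\varphi w_1^\sharp$, it remains to bound $\varphi w_1^\sharp$. On the support of $\varphi$ we have $\chi=1$, and $p-\bar p=\eps^2(q-\bar q)$ if $\eps>0$. Thus, for every $\eps\ge0$,
\[
(\pa_t+\kappa^2-\Delta')(\varphi w_1^\sharp)=\varphi f_1^\sharp-i\kappa\,\eps\varphi\,(q-\bar q)-2\varphi'\pa_Yw_1^\sharp-\varphi''w_1^\sharp .
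\]
The function $\eps\varphi$ is bounded in $W^{1,\infty}$, and $\norm{q-\bar q}_{H^1(Y>H)}\lesssim\norm{\nabla'q}_{L^2}$. By \eqref{Wq} and the first bound in \eqref{two}, the right side has $F$-norm at most $CS$. Lemma \ref{L1} for the heat equation gives $N(\varphi w_1^\sharp)\lesssim S$.
\end{proof}

\subsection{Conormal derivatives}

Let $Y_s$ be the flow of $\cD$, so that $\pa_sY_s=\varphi(Y_s)$ and $Y_0=Y$. Put $J=\pa_YY_s$. The flow is the identity on $\{Y\le H+1\}$.

If all the $\cD^ng$ belong to $H^j_{\rm loc}$, with $j\le2$, then $s\mapsto g\circ Y_s$ is smooth with values in $H^j_{\rm loc}$, and $g_s$ is its Taylor series at $s=0$. We also write $Y_s$ and $J$ for their Taylor series. The map $g\mapsto g_s$ commutes with $\pa_t$, $\pa_x$, $\pa_Z$ and $\Pi$, and
\begin{equation}\label{rules}
(fg)_s=f_sg_s,\qquad(\pa_Yg)_s=J^{-1}\pa_Yg_s,\qquad(\cD g)_s=\pa_sg_s,\qquad\varphi_s=\varphi J .
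\end{equation}

Let $\cA$ be the algebra of series $c=\sum s^nc_n(Y)$ with the norm
\[
\norm c_\cA=\sum_n(1+n)^4\rho^n\norm{c_n}_{W^{3,\infty}}.
\]
Multiplication by $c$ is bounded, with norm at most $C\norm c_\cA$, for $|\cdot|_{X^j,\sigma}$ and $|\cdot|_{\cM,\sigma}$ when $0\le\sigma\le4$, and for $[\,\cdot\,]_\sigma$ when $0\le\sigma\le3$. Indeed, raising $n$ by $j$ multiplies the weight by at most $(1+j)^4\rho^j$.

\begin{lem}\label{L4}
For $\rho$ small, uniformly in $\eps\in[0,1]$, the series
\[
J^{\pm1}-1,\qquad(m_s/m)^{\pm1}-1,\qquad r=(Y_s-Y)/m
\]
have no constant term, and have norm at most $C\rho$ in $\cA$. The series $(m')_s$ and $(1/m)_s$ are bounded in $\cA$.
\end{lem}

\begin{proof}
As a function of $\xi\ge0$, $\varphi$ extends holomorphically to $\{\operatorname{Re}\xi>-\frac12\}$. There $|1+\xi|\ge|\xi|$ and $|1+\eps\xi|\ge\frac12$, so $|\varphi|\le2|\xi|$.

Fix $\xi_0\ge0$. On the disc $|\xi-\xi_0|<(1+\xi_0)/2$ we have $|\varphi|\le3(1+\xi_0)$. Hence the flow is holomorphic for $|s|<1/12$ and $|\xi-\xi_0|<(1+\xi_0)/4$, and it moves points by at most $3|s|(1+\xi_0)$. Cauchy's inequalities in $\xi$ and $s$ show that the coefficients $J_n$, $n\ge1$, are bounded by $C^n$ in $W^{3,\infty}(\xi>0)$.

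Since $\varphi=O(\xi^4)$, we have $J_n=O(\xi^3)$ at $\xi=0$. The bound therefore persists after extension by zero, and $\norm{J-1}_\cA\le C\rho$.

The other bounds follow from Neumann series and the identities
\[
\frac{m_s}m=1+\frac\varphi m(J-1),\qquad r=\frac\varphi m\int_0^sJ\,ds',\qquad(m')_s=\frac{\pa_sJ}J,\qquad\Big(\frac1m\Big)_s=\frac1m\,\frac m{m_s}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{lin}]
Pull back $w$ as a flux and $f$ as a one-form:
\[
w^\flat=(Jw_{1,s},\ w_{2,s},\ Jw_{3,s}),\qquad f^\flat=(f_{1,s},\ Jf_{2,s},\ f_{3,s}).
\]
Let $\sE$ and $\sC$ act on series coefficient by coefficient. By Lemma \ref{L4},
\[
\norm{w^\flat}_\eps\approx\norm w_\eps,\qquad\norm{f^\flat}_*\approx\norm f_* .
\]
By \eqref{rules}, $\dv w^\flat=J(\dv w)_s=0$. Put
\[
\mathsf L=\pa_t-\Delta_\eps,\qquad\mathsf L_s=\pa_t-\eps^2\pa_x^2-(J^{-1}\pa_Y)^2-\pa_Z^2 .
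\]
Composing \eqref{stokes} with $Y_s$ and multiplying the second component by $J$, we obtain
\begin{equation}\label{pull}
\mathsf Lw^\flat+\nabla_\eps p_s=f^\flat+\cR w^\flat,\qquad
\cR=\operatorname{diag}\big(\mathsf L-\mathsf L_sJ^{-1},\ \mathsf L-J\mathsf L_s,\ \mathsf L-\mathsf L_sJ^{-1}\big).
\end{equation}

Each entry of $\cR$ is a combination of $\pa_t$, $\eps^2\pa_x^2$, $\pa_Z^2$, $\pa_Y^2$, $\pa_Y$ and $1$. Its coefficients are series without constant term that depend only on $Y$ and are supported in $\{Y\ge H+1\}$. They have norm $O(\rho)$ in the algebra defined like $\cA$ with $W^{1,\infty}$ in place of $W^{3,\infty}$. So the entries commute with $\Pi$, and conjugation by $m$ preserves their form. Consequently
\begin{equation}\label{Rsmall}
\norm{\cR w^\flat}_*\le C\rho\norm{w^\flat}_\eps .
\end{equation}
This remains true when the sums defining both norms are restricted to $|k|,n\le n_0$.

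We check that \eqref{pull} may be expanded in $s$. For $\eps=0$ this follows from the assumption $w\in\mathcal X_0$, after moving $\Pi f_2$ into the pressure.

For $\eps>0$, fix $k$ and let $w\in\cH$ be the solution given by Lemma \ref{L1}. For small real $s$, its actual pull-back under $Y_s$ solves \eqref{pull}. As a map from $\cH$ to $L^2_tL^2$, the operator $\cR$ is analytic in $s$ and vanishes at $s=0$. The source $f^\flat$ is smooth in $s$ with values in $L^2_tL^2$. Inverting \eqref{pull} by a Neumann series shows that $w^\flat$ is smooth in $s$ with values in $\cH$. Hence $\cD^nw\in\cH$ for all $n$, and the Taylor coefficients satisfy \eqref{pull}.

Now apply Lemma \ref{L3} to $w^\flat_{k,n}$ with $\mu=\lambda\omega$. The source involves only coefficients $w^\flat_{k,n'}$ with $n'<n$, so all the norms are finite by induction on $n$. Multiply the two bounds in \eqref{two} by $\omega^3e^{\rho|k|}\rho^n$ and $\omega^2e^{\rho|k|}\rho^n$ respectively, and sum over $|k|,n\le n_0$. Since $\jb k\le\omega$, the truncated norms satisfy
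\[
\norm{w^\flat}_\eps\le C\norm{f^\flat}_*+C\rho\norm{w^\flat}_\eps .
\]
For $\rho$ small we absorb the last term, and then let $n_0\to\infty$.
\end{proof}

\section{Estimates of the transport terms}\label{s5}

This section proves Proposition \ref{nonlin}. Now $\rho$ is fixed, and constants may depend on it.

\begin{lem}\label{L5}
For $\sigma=2,3$,
\begin{align}
|fg|_{X^0,\sigma}&\lesssim|f|_{\cM,\sigma+1}|g|_{X^0,\sigma},\label{p1}\\
|fg|_{X^0,\sigma}&\lesssim|f|_{\cM,1}|g|_{X^0,\sigma}+|f|_{X^0,\sigma}|g|_{\cM,1}.\label{p2}
\end{align}
For $0\le\sigma\le3$,
\begin{equation}\label{der}
\begin{gathered}
|\pa_xg|_{X^j,\sigma}+|\cD g|_{X^j,\sigma}\lesssim|g|_{X^j,\sigma+1},\qquad|\nabla'g|_{X^j,\sigma}\lesssim|g|_{X^{j+1},\sigma},\\
|g|_{X^1,\sigma}\lesssim\lambda^{-1/2}[g]_\sigma .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Put $\gamma_{k,n}(t)=e^{\rho|k|}\rho^ne^{-\lambda\omega t}$. Since $\lambda t\le\rho\le1$,
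\[
\gamma_{k+l,n+j}\le e\,\gamma_{k,n}\gamma_{l,j},\qquad\gamma_{k,n}\le e\rho^{-1}\gamma_{k,n+1}.
\]
Interpolation between $L^2$ and $H^1$ gives
\[
\norm{fg}_{X^0_{\eps(k+l)}}\lesssim\jb l\norm f_\cM\norm g_{X^0_{\eps k}} .
\]
The coefficients of $f_sg_s$ are convolutions in $(k,n)$, and $\omega$ is subadditive. This proves \eqref{p1}. For \eqref{p2}, estimate in $\cM$ the factor with the smaller $\omega$.

The bounds \eqref{der} follow from \eqref{rules}, Lemma \ref{L4}, and \eqref{besov} with $\tau=\lambda^{1/2}$.
\end{proof}

For a field $w$ write $h=\sE w$, $g=\sC w$ and $\beta_w=\Pi w_2/m$. We form two lists of scalar functions, in which a vector stands for its components:
\begin{align*}
\cL_3(w)&=\{h,\ \pa_xh,\ m\pa_Yh,\ \nabla'h,\ \beta_w,\ w_2^\sharp,\ w_3\},\\
\cL_2(w)&=\cL_3(w)\cup\{g,\ \pa_xg,\ m\pa_Yg,\ \nabla'g,\ \pa_x\beta_w,\ \pa_Y\Pi w_2,\ \pa_x\Pi w_1,\ m\pa_Y\Pi w_1\}.
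\end{align*}

\begin{lem}\label{L6}
Let $w\in\mathcal X_\eps$, $\sigma\in\{2,3\}$ and $c\in\cL_\sigma(w)$. Then
\[
|c|_{X^0,\sigma}\lesssim\lambda^{-1/2}\norm w_\eps,\qquad|c|_{\cM,1}\lesssim|c|_{X^1,1}\lesssim\norm w_\eps .
\]
Moreover \eqref{extra} holds.
\end{lem}

\begin{proof}
The definition of the norm and \eqref{der} give
\[
\lambda\big(|h|_{X^0,4}+|g|_{X^0,3}\big)+\lambda^{1/2}\big(|h|_{X^1,3}+|g|_{X^1,2}\big)+|h|_{X^2,3}+|g|_{X^2,2}\lesssim\norm w_\eps .
\]
Since $m\pa_Y=\pa_Y+\cD$, this and \eqref{der} settle every entry that does not involve $\Pi w_2$. Note that $w_2^\sharp$ and $w_3$ are components of $g$.

For the remaining entries, \eqref{flux} gives
\[
\beta_w=\frac{\chi Y}{m(1+\eps Y)}\big(-I\pa_xw_1+\eps\bar w_2\big),
\]
and the first factor is bounded in $W^{3,\infty}$ uniformly in $\eps$. Apply this formula to the coefficients of the divergence-free series $w^\flat$. As $(\beta_w)_s=(m/m_s)\beta_{w^\flat}$, we obtain
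\[
|\beta_w|_{X^j,\sigma}\lesssim|h|_{X^j,\sigma+1}\qquad(j\le2,\ 0\le\sigma\le3).
\]
The second formula in \eqref{flux} gives the same bound for $\pa_Y\Pi w_2$, because $\cD$ vanishes on the support of $\chi'$. These bounds cover the remaining entries and complete \eqref{extra}.
\end{proof}

\begin{lem}\label{L7}
If $\rho$ is small, then $|c|_{\cM,4}\lesssim1$ for every $c\in\cL_2(a)$, and $\norm{f^\eps}_*\lesssim1$.
\end{lem}

\begin{proof}
Let $G$ be a component of $u^E$ or $\pa_tu^E$, or a fixed spatial derivative of one. By Definition \ref{data}(i), there are $R_1,\delta_1>0$ such that
\begin{equation}\label{Gk}
\sup_t\norm{\pa_y^jG_k(t)}_{L^2\cap L^\infty(\RR_+)}\lesssim R_1^j\,j!\,e^{-\delta_1|k|}.
\end{equation}
Taylor's formula gives the identity of formal series
\begin{equation}\label{taylor}
\big(G(t,x,\eps Y)\big)_s=\sum_{j\ge0}\frac{(\eps m\,r)^j}{j!}\,(\pa_y^jG)(t,x,\eps Y).
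\end{equation}
By Lemma \ref{L4}, $\norm{\eps mr}_\cA\le C\rho$. So for small $\rho$,
\[
|G(\cdot,\cdot,\eps Y)|_{\cM,4}\lesssim1,\qquad|G(\cdot,\cdot,\eps Y)|_{X^0,3}\lesssim\eps^{-1/2}\quad(\eps>0).
\]

The fields $d$ and $\sC a$ are supported in $\{Y\le H+1\}$, so $\cD$ annihilates them. Their Fourier coefficients decay exponentially in $H^3(\Omega)$, uniformly in $t$ and $\eps$. Since $H^2\subset\cM$, their contributions to $\cL_2(a)$ are bounded as claimed. So are the contributions that carry a factor $\chi'$.

Apart from $\beta_{v^E}$ and $\pa_x\beta_{v^E}$, the other contributions are functions $G(t,x,\eps Y)$, possibly multiplied by $\chi$, $\eps$ or $\eps m$. The series of these multipliers are bounded in $\cA$. For $\beta_{v^E}=\chi v_2^E/m$ we have
\[
(\beta_{v^E})_s=\chi\,\frac m{m_s}\Big(\frac{v_2^E}m+r\sum_{j\ge1}\frac{(\eps mr)^{j-1}}{j!}\,(\pa_y^jV)(t,x,\eps Y)\Big).
\]
Since $V|_{y=0}=0$, \eqref{Gk} gives
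\[
|(v^E_2)_k|\lesssim e^{-\delta_1|k|}\min(Y,1/\eps),\qquad|\pa_Y(v^E_2)_k|\lesssim e^{-\delta_1|k|}.
\]
Thus $(v_2^E)_k/m$ is $O(e^{-\delta_1|k|})$ in $W^{1,\infty}$. The bounds for $\beta_{v^E}$ and its $x$-derivative follow.

Finally, by \eqref{res}, $f^\eps-\Delta_\eps v^E$ is supported in $\{Y\le H+1\}$, and its Fourier coefficients decay exponentially in $H^1(\Omega)$. The same is true of $\sC\Delta_\eps v^E$. The remaining term is $\sE\Delta_\eps v^E=\eps^2(\Delta u^E)(t,x,\eps Y)$, which is $O(\eps^{3/2})$ for $|\cdot|_{X^0,3}$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{nonlin}]
Only \eqref{transport} remains. For any field $b$,
\begin{equation}\label{split}
b\cdot\nabla=b_1\pa_x+\beta_b\,m\pa_Y+b_2^\sharp\pa_Y+b_3\pa_Z .
\end{equation}
So the components of $\sE(b\cdot\nabla w)=b\cdot\nabla h$ are sums of products of an element of $\cL_3(b)$ and an element of $\cL_3(w)$.

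To compute $\sC(b\cdot\nabla w)$, write $w_i=w_i^\sharp+\Pi w_i$ for $i=1,2$. Use the rule $(b_jG)^\sharp=b_j^\sharp G$ for $G$ independent of $Z$. With $g=\sC w$, we find
\begin{align*}
m(b\cdot\nabla w_1)^\sharp&=\Big(b\cdot\nabla g_1-m'\beta_b\,g_1-\frac{m'}m\,b_2^\sharp g_1\Big)^\sharp
+(mb_1^\sharp)\,\pa_x\Pi w_1+b_2^\sharp\,m\pa_Y\Pi w_1,\\
(b\cdot\nabla w_2)^\sharp&=(b\cdot\nabla g_2)^\sharp+(mb_1^\sharp)\,\pa_x\beta_w+b_2^\sharp\,\pa_Y\Pi w_2,\\
b\cdot\nabla w_3&=b\cdot\nabla g_3 .
\end{align*}
By \eqref{split}, every term is the product of an element of $\cL_2(b)$ and an element of $\cL_2(w)$. Some terms are then multiplied by $m'$ or $m'/m$, or acted on by $\sharp$. These operations are bounded for $|\cdot|_{X^0,2}$.

If $b,w\in\mathcal X_\eps$, then \eqref{p2} and Lemma \ref{L6} bound each product by $C\lambda^{-1/2}\norm b_\eps\norm w_\eps$. If one of the two fields is $a$ and the other is $w\in\mathcal X_\eps$, we use \eqref{p1} instead. We estimate the factor coming from $a$ by Lemma \ref{L7} and the other factor by Lemma \ref{L6}, and obtain the bound $C\lambda^{-1/2}\norm w_\eps$. This proves \eqref{transport}.
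\end{proof}

\end{document}
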